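\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\MC}{\mathrm{MC}}

\title{Simple classical groups and polynomials with a root in every $\Q_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a product of $m$ nonlinear irreducible polynomials over $\Q$ has a root in every $\Q_p$, then its Galois group is covered by the conjugates of $m$ proper subgroups, and these conjugates have trivial intersection. Sonn proved that every solvable group with such a covering arises in this way. We prove the same for all but finitely many of the simple classical groups over any given finite field of odd order. The stabilizers of the roots may be prescribed to be any maximal subgroups whose conjugates cover the group, and one splitting field serves for all such coverings. The proof constructs regular realizations of these groups over $\Q(t)$ in which every branch point is rational.
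\end{abstract}

\maketitle

\section{Introduction}

A monic polynomial $f\in\Z[x]$ can have a root in every $\Q_p$ without having one in $\Q$. Suppose that such an $f$ has $m$ irreducible factors and Galois group $G$. Each decomposition group fixes a root of $f$, and each cyclic subgroup of $G$ is a decomposition group. Hence $G$ is \emph{$m$-coverable}: it is the union of the conjugates of $m$ proper subgroups, and these conjugates have trivial intersection. The inverse problem, raised for $m=2$ and roots mod $p$ by Brandl \cite{Br}, asks whether every $m$-coverable group comes from such a polynomial with $m$ factors.

Sonn \cite{So} showed that it does for solvable groups and for Frobenius groups. Rabayev and Sonn \cite{RS} treated the $2$-coverable symmetric and alternating groups. K\"onig \cite{Ko} obtained results for $PGL_2(\ell)$, $AGL_2(\ell)$ and $AGSp_4(\ell)$, and $PSL_3(3)$ is treated in \cite{KRS}. A realization with cyclic decomposition groups settles the problem for all $m$. Following Kim and K\"onig \cite{KK}, such realizations were found for $GL_2(\ell)$ by Arias-de-Reyna and K\"onig \cite{AK}, and for all symmetric groups by Frei, K\"onig and Tinkov\'a \cite{FT}. The groups of Lie type in these results have bounded rank.

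We will solve the problem, for all $m$, for the simple linear, unitary, symplectic and orthogonal groups over $\F_q$, where $q$ is any odd prime power and the dimension is large in terms of $q$. Thus for each odd $q$ Sonn's theorem extends to all but finitely many simple groups of Lie type over $\F_q$. We do not treat even $q$ or small dimension, and we do not obtain cyclic decomposition groups at all primes.

The proof has three parts. First, if a regular extension of $\Q(t)$ has only rational branch points, then it has specializations in which each decomposition group is cyclic or is conjugate into the decomposition group at $t=0$. This rests on a theorem of Matthiesen, in the form given by Harpaz and Wittenberg \cite{HW}. The use of additive combinatorics for this purpose, and of a rational branch point to control the bad primes, goes back to \cite{KK}; see also \cite{FT}. Second, we exhibit a subgroup $D$ of $G$ which no covering by maximal subgroups can avoid. Here we use elements with few overgroups, in the manner of \cite{MSW}. Third, we construct a regular $G$-extension with rational branch points whose decomposition group at $0$ lies in $D$.

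Many classical groups have been realized over $\Q$, for instance by V\"olklein \cite{Vo}, Dettweiler and Reiter \cite{DR}, Zywina \cite{Zy} and Nesterov \cite{Ne}. Since we need control of the branch points, we build our extensions from the beginning. As in \cite{DR,Ha,Zy} we use Katz's middle convolution \cite{Ka} and families of quadratic twists. We combine them with a direct image under the polynomial given by the first step of Belyi's algorithm \cite{Be}.

\section{A root in every $\Q_p$}

We start from Sonn's criterion \cite[Proposition 2.1]{So}, of which we need one direction.

\begin{proposition}\label{char}
Let $K/\Q$ be Galois with group $G$, and let $A_1,\dots,A_m$ be proper subgroups whose conjugates have trivial intersection. Suppose that every decomposition group lies in a conjugate of some $A_i$. Let $f_i$ be the minimal polynomial of a generator of the fixed field of $A_i$. Then $f_1\cdots f_m$ has splitting field $K$ and has a root in every $\Q_p$.
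\end{proposition}

\begin{theorem}\label{main}
For every odd prime power $q$ there is an $n_0(q)$ with the following property. Let $n\ge n_0(q)$, let $G$ be one of the simple groups
\[
PSL_n(q),\quad PSU_n(q),\quad PSp_n(q),\quad \Omega_n(q)\ (n\text{ odd}),\quad P\Omega_n^{\pm}(q),
\]
and let $k$ be a number field. Then there is a Galois extension $K/\Q$ with group $G$, linearly disjoint from $k$, such that whenever the conjugates of maximal subgroups $A_1,\dots,A_m$ cover $G$, every decomposition group of $K/\Q$ lies in a conjugate of some $A_i$.

In particular, if $G$ is $m$-coverable, then $G$ is the Galois group of a product of $m$ distinct nonlinear irreducible monic polynomials in $\Z[x]$ which has a root in every $\Q_p$.
\end{theorem}

We fix $q$, a power of the odd prime $\ell$. The words ``large'' and ``bounded'' always mean in terms of $q$. There are four cases, L, U, S and O. Put $\F=\F_{q^2}$ in case U and $\F=\F_q$ otherwise. Let $V$ be an $n$-dimensional $\F$-space with no form (L), or with a nondegenerate hermitian (U), alternating (S) or symmetric (O) form. Let $I(V)$ be its isometry group, $\Omega(V)$ the derived group of $I(V)$, and $Z$ the group of scalars in $I(V)$. Then $G=\Omega(V)Z/Z$. In case L the word ``orthogonal'' is to be ignored. For an operator $\gamma$ we call the image of $\gamma-1$ the \emph{moved space}, and its dimension the \emph{drop}.

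A \emph{frame} is an orthogonal direct decomposition of $V$ whose summands are:
\begin{itemize}
\item nineteen mutually isometric lines (planes, in case S);
\item in case O, one plane of nonsquare determinant;
\item one further subspace.
\end{itemize}
Its \emph{stabilizer} is the subgroup of $G$ preserving each summand. The following theorem will be proved in Section 3.

\begin{theorem}\label{geom}
For large $n$ there is a regular Galois extension of $\Q(t)$ with group $G$ whose branch points are all rational, and whose decomposition group at a place over $t=0$ lies in the stabilizer of a frame.
\end{theorem}

To deduce Theorem \ref{main} we need two propositions.

\begin{proposition}\label{spec}
Let $E/\Q(t)$ be a regular Galois extension with any finite group $G$, all of whose branch points are rational. Let $D$ be a decomposition group at $t=0$, and let $k$ be a number field. Then $E$ has a specialization $K/\Q$ with group $G$, linearly disjoint from $k$, in which every decomposition group is cyclic or is conjugate to a subgroup of $D$.
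\end{proposition}

\begin{proof}
We use the following case of \cite[Conjecture 9.1]{HW}, which is true by \cite[Theorem 9.14]{HW}.

\emph{Let $B\subset\Q$ be finite, let $c_b\in\Q^*$ for $b\in B$, and let $L/\Q$ be a finite Galois extension. Let $S$ be a finite set of places, containing the real place, outside which $L$ is unramified and the $c_b$ are units. For $v\in S$ let $t_v\in\Q_v$ be such that each $(t_v-b)/c_b$ is a norm from $(L\otimes\Q_v)^*$. Then there is $t_0\in\Q$, arbitrarily close to all the $t_v$, such that every prime $p\notin S$ with $v_p(t_0-b)>0$ for some $b\in B$ splits completely in $L$.}

Let $B$ consist of $0$ and the branch points. After a change of coordinate fixing $0$, we have $\infty\notin B$. The extension $E$ gives a $G$-torsor $Y$ over $\PP^1\setminus B$. Put $e=|G|$. By Abhyankar's lemma, the pullback of $Y$ under $t=b+u^e$ extends to a torsor $Y^b$ over a neighbourhood of $u=0$. Let $L$ be a Galois number field which contains $k$ and the $e$th roots of unity and splits the fibres of all the $Y^b$ at $u=0$. Put $c_0=1$, and $c_b=-b$ for $b\ne0$. Take $S$ as above, and so large that $Y$ extends to a torsor over $\PP^1_{\Z_S}\setminus B$ and each $Y^b$ extends to a torsor over a neighbourhood of the zero section of $\A^1_{\Z_S}$.

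For $v\in S$ put $t_v=u_v^{e[L:\Q]}$, with $u_v\in\Q_v^*$ small. Each $(t_v-b)/c_b$ is then an $[L:\Q]$th power, hence a norm. The fibres of $Y$ at points near $t_v$ are isomorphic over $\Q_v$ to the fibre of $Y^0$ at $u=0$. Their Galois groups are therefore conjugate into $D$.

For each conjugacy class $C$ of $G$, add to $S$ a new large prime $p_C$ which splits completely in $L$. By Chebotarev's theorem for curves over finite fields, we can choose $t_{p_C}$ so that the fibres of $Y$ near it are unramified with Frobenius class $C$. The norm conditions at $p_C$ are empty.

Take $t_0$ as in the quoted statement, and let $K$ be the specialization at $t_0$. The image of $\mathrm{Gal}(\overline\Q/L)$ in $G$ meets every conjugacy class, so it is $G$. Thus $K$ has group $G$ and is linearly disjoint from $k$.

It remains to consider $p\notin S$. If $t_0$ does not meet $B$ modulo $p$, then $p$ is unramified in $K$. If $v_p(t_0-b)>0$, then $L\subset\Q_p$, so $\Q_p(u_0)$ is cyclic over $\Q_p$, where $u_0^e=t_0-b$. The point $u_0$ reduces to the zero section, over which $Y^b$ is split. By Hensel's lemma the fibre of $Y$ at $t_0$ splits over $\Q_p(u_0)$. Hence the decomposition group at $p$ is cyclic.
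\end{proof}

The second proposition, and also Theorem \ref{geom}, require a way of recognizing $\Omega(V)$. A \emph{twist} $\theta$ is an automorphism of $\F$, which in case L may be combined with passage to the dual. A representation $X$ over $\F$ is \emph{asymmetric} if $X^\theta\not\cong X$ for all twists $\theta\ne1$.

\begin{lemma}\label{recog}
Fix $R$, and let $n$ be large in terms of $R$. Let $A\le I(V)$ be irreducible and primitive on $V\otimes\overline\F$, and suppose that $A$ contains a nontrivial element of drop at most $R$. Suppose also that $V^\theta\not\cong V\otimes\kappa$ for all twists $\theta\neq1$ and all linear characters $\kappa$ of $A$. Then either $A\supseteq\Omega(V)$, or $A$ lies in the product of the scalars with a symmetric group of degree $n+1$ or $n+2$, acting on its fully deleted permutation module.
\end{lemma}

\begin{proof}
By Hall, Liebeck and Seitz \cite{HLS} (see also \cite[Theorem 7.1]{GS}), a finite primitive subgroup of $GL_n(\overline\F)$ containing a nontrivial element of drop at most $R$, with $n$ large in terms of $R$, has a normal subgroup $H$ of one of two kinds. Either $H$ is an alternating group on its fully deleted permutation module, or $H$ is a quasisimple classical group of characteristic $\ell$ on its natural module. The first kind gives the second conclusion.

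In the other case $H\le\Omega(V)$. As an $H$-module $V$ is asymmetric, since otherwise $\mathrm{Hom}_H(V,V^\theta)$ would provide a character $\kappa$. Hence the field of definition of the natural module of $H$ is $\F$, and $H$ is the derived isometry group of some form on $V$, possibly zero. In case L, asymmetry forces this form to be zero. In the other cases it is nonzero, because $H\le I(V)$. An asymmetric module cannot carry both a bilinear and a hermitian nondegenerate invariant form. By Schur's lemma the form is therefore proportional to the given one, and $H=\Omega(V)$.
\end{proof}

\begin{proposition}\label{cover}
Let $n$ be large and let $D$ be the stabilizer of a frame. There is an element $g\in G$ such that every maximal subgroup of $G$ containing $g$ contains a conjugate of $D$.
\end{proposition}

\begin{proof}
Let $W_0$ be one of the lines of the frame if we are in case O with $n$ odd, and let $W_0=0$ otherwise. Choose an orthogonal decomposition
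\[
V=W\oplus W',\qquad W=W_0\oplus W_1\oplus\dots\oplus W_j,
\]
in which the dimensions $d_1,\dots,d_j$ of $W_1,\dots,W_j$ are as follows.
\begin{itemize}
\item[L:] $(3,4)$.
\item[U:] $(3,5)$ or $(3,5,7)$, whichever makes $\dim W'$ odd.
\item[S:] $(4,6)$.
\item[O:] $(4,6)$ or $(4,6,8)$, whichever allows $W_1,\dots,W_j,W'$ all to have minus type.
\end{itemize}
Each of $W_1,\dots,W_j,W'$ can be identified with an extension field of $\F$. Outside case L this can be done so that the adjoint of multiplication by $x$ is multiplication by $\bar x$, where the bar is the field automorphism of order two. The multiplications which are isometries form a cyclic group, the Singer group.

By Zsigmondy's theorem the field $W_i$ is generated over $\F_\ell$ by an element of prime order $r_i$. Let $w_i$ act as this element on $W_i$ and trivially on the other summands. The $r_i$ are distinct and do not divide $|\F^*|$, and $w_i\in\Omega(V)$.

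Let $e=\dim W'$. The Singer group of $W'$ has order $N=q^e-1$, $q^e+1$ or $q^{e/2}+1$. Among its $(q^2-1)$th powers, let $w'$ generate the subgroup of elements of order prime to $r_1\cdots r_j$. Extend $w'$ trivially to $W$, so that $w'\in\Omega(V)$. The $r_i$-part of $N$ is $O(n)$, so $w'$ has order $N^{1-o(1)}$. An element of the Singer group which is reducible on $W'$ lies in a proper subfield and has order at most $N^{2/3}$. By Landau's theorem a permutation of degree at most $n+2$ has order $N^{o(1)}$. Therefore:
\begin{itemize}
\item[($*$)] if $a$ is the order of such a permutation, then $w'^a$ is irreducible on $W'$.
\end{itemize}

Put $g=w_1\cdots w_jw'$. Each factor is a power of $g$, and the $g$-invariant subspaces are the sums of some of $W_0,\dots,W_j,W'$. We claim that an irreducible subgroup $A\le\Omega(V)$ containing $g$ equals $\Omega(V)$.

Suppose that $A$ is reducible or imprimitive on $V\otimes\overline\F$. This module is semisimple, so in both cases $A$ permutes the summands of a nontrivial direct decomposition. The kernel $A_0$ of the permutation action contains an element $w'^a$ as in ($*$). Since $e>n/2$, Clifford's theorem shows that $A_0$ is irreducible on $V$. It is not absolutely irreducible, so the field $\mathrm{End}_{A_0}(V)$ contains an extension $\F'$ of $\F$ of prime degree $c$. This extension is normalized by $A$.

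The fixed space $W$ of $w'^a$ is an $\F'$-space, so $c\mid\dim W$. If $r_i\ne c$, then $w_i$ is $\F'$-linear, so $c\mid d_i$. Thus $c$ divides $\dim W$ and all but at most one of the $d_i$. By the list, $c=2$ and we are in case S or O. All the $w_i$ are then $\F'$-linear, so $\F'$ acts on $W_i$ as a subfield of $W_i$. Taking adjoints preserves $\F'$, and it acts on $\F'$ as $x\mapsto x^{q^{d_i/2}}$ for each $i\ge1$. This map is trivial for $d_i=4$ and nontrivial for $d_i=6$, a contradiction.

Next suppose that $V^\theta\cong V\otimes\kappa$. The eigenvalue $1$ of $w_i$ has multiplicity greater than $n/2$, so $\kappa(w_i)=1$. Hence $\theta$ preserves the characteristic polynomial of $w_i$ on $W_i$. The coefficients of that polynomial generate $\F$, so $\theta=1$ if $\theta$ is a field automorphism. In case L, the eigenvalues of $w_2$ are closed under inversion, so a twist involving duality would have to be duality itself. This is impossible, as $w_1$ has odd order and exactly three eigenvalues different from $1$.

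Lemma \ref{recog} now applies. Its second conclusion is excluded by ($*$), and the claim follows.

A maximal subgroup of $G$ containing the image of $g$ is therefore the stabilizer of a $g$-invariant subspace $X$. In case L, $X$ has dimension or codimension at most $7$, and $D$ preserves a subspace of the same dimension. In the other cases we may replace $X$ by $X^\perp$ and so assume $X\subseteq W$. Then $X$ is nondegenerate of dimension at most $19$, and it is isometric to a sum of members of the frame. Indeed, in case O such sums have both determinants in each dimension from $2$ to $19$, and if $\dim X=1$ then $X=W_0$. By Witt's theorem an isometry carries this sum to $X$. The isometry can be taken in $\Omega(V)$, because $I(X^\perp)$ maps onto $I(V)/\Omega(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{geom} and Proposition \ref{spec} give a $G$-extension $K/\Q$, linearly disjoint from $k$, in which each decomposition group is cyclic or is conjugate into the stabilizer $D$ of a frame. Suppose that the conjugates of the maximal subgroups $A_1,\dots,A_m$ cover $G$. Every cyclic subgroup lies in one of these conjugates. So does the element $g$ of Proposition \ref{cover}, and therefore so does $D$. This proves the first assertion.

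Any covering by $m$ proper subgroups can be enlarged to one by $m$ maximal subgroups. Their conjugates have trivial intersection because $G$ is simple. The second assertion follows from Proposition \ref{char}, on choosing integral generators with distinct minimal polynomials.
\end{proof}

\begin{remark}
The polynomial has the same Galois group and the same factorization over $k$, so the theorem holds over every number field. Varying $k$ gives infinitely many linearly disjoint splitting fields. For $G=\Omega_n(q)$ with $n$ odd and large, three factors suffice: every element fixes a line, and $G$ has three orbits on lines.
\end{remark}

\section{Geometric extensions with rational branch points}

We now prove Theorem \ref{geom}. A \emph{local system} will be a lisse \'etale sheaf of $\F$-spaces on a dense open subset of $\A^1_\Q$, unless another base is named. We call it \emph{good} if its geometric monodromy representation is absolutely irreducible and asymmetric, with nontrivial local monodromy at two or more finite points. We write $\psi(h)$ for the rank one system given by $\sqrt h$.

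For a local system $\cL$, let $\mu_x$ be the drop of its local monodromy at $x$. Put $H(\cL)=H^1(\PP^1_{\overline\Q},j_*\cL)$, where $j$ is the inclusion into $\PP^1$. If $\cL$ is geometrically irreducible and nontrivial, then
\begin{equation}\label{dim}
\dim H(\cL)=\sum_{x\in\PP^1(\overline\Q)}\mu_x-2\operatorname{rank}\cL .
\end{equation}
The cup product identifies $H(\cL)^\vee$ with $H(\cL^\vee)(1)$, and it reverses the sign of symmetry of a form on $\cL$. In a family in which singular points do not collide, the spaces $H(\cL)$ form a lisse sheaf.

The \emph{middle convolution} $\MC(\cL)$ is the local system with fibre $H(\cL\otimes\psi(x-t))$ at $t$. It is lisse wherever $\cL$ is. We use two facts, due to Katz \cite{Ka} and proved for arbitrary coefficient fields in \cite[\S\S3--4]{DR}; see also \cite{Ha}. Let $\cL$ be good.
\begin{itemize}
\item[(M1)] Geometrically, $\MC(\cL)$ is absolutely irreducible and $\MC(\MC(\cL))\cong\cL$.
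\item[(M2)] Let $\gamma$ and $\gamma'$ be the local monodromies of $\cL$ and $\MC(\cL)$ at a finite point. Then $\gamma'$, restricted to its moved space, is similar to $-\gamma$ restricted to the moved space of $\gamma$.
\end{itemize}
Since $\MC$ commutes geometrically with twists, $\MC(\cL)$ is again good.

We also use a topological observation.
\begin{itemize}
\item[(C)] Let $\Delta\subset\PP^1(\mathbb C)$ be a disc such that the monodromy of $\cL$ along $\partial\Delta$ has no eigenvalue $1$. Then $H(\cL)$ is the orthogonal direct sum of the cohomology of $\Delta$ and that of its exterior. The first summand has dimension $\sum_{x\in\Delta}\mu_x-\operatorname{rank}\cL$.
\end{itemize}
Indeed, $\partial\Delta$ has no cohomology. So the Mayer--Vietoris sequence gives the sum, and classes in the two summands can be represented with disjoint supports. The dimension is given by the Euler characteristic.

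\begin{lemma}\label{push}
Let $\cL$ be good and let $\pi\in\Q[x]$ be nonconstant. Suppose that $\pi$ is unramified over a point $z$, and that $\cL$ has monodromy $-1$ at one point over $z$ and trivial monodromy at the others. Then $\pi_*\cL$ is good.
\end{lemma}

\begin{proof}
The representation $\pi_*\cL$ is induced, with one block for each sheet of $\pi$. The blocks are the $(-1)$-eigenspaces of the conjugates of a loop around $z$, and these loops fix the other blocks pointwise. An invariant subspace over $\overline\F$ is therefore the sum of its intersections with the blocks, which gives irreducibility. An isomorphism with a twist preserves the blocks, so it gives an isomorphism of $\cL$ with that twist.
\end{proof}

\begin{lemma}\label{belyi}
Let $\Sigma\subset\overline\Q$ be finite and Galois stable. There is a monic $\beta\in\Q[w]$, of degree bounded in terms of $|\Sigma|$, such that $\beta(0)=0$, $\beta'(0)\ne0$, and $\beta$ takes rational values on $\Sigma$ and at its own finite critical points.
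\end{lemma}

\begin{proof}
We induct on the number $a$ of irrational points of $\Sigma$. If $a=0$, take $\beta=w$. Otherwise let $P$ be the monic polynomial of degree $a$ vanishing at these points. If $P'(0)\neq0$, put $P_1=P$. If $P'(0)=0$, choose $u\in\Q$ with $P'(u)\ne0$ and put
\[
P_1=\bigl(w-u-P(u)/P'(u)\bigr)P .
\]
Then $P_1'(u)=0$ and $P_1'(0)=P(0)\ne0$. In both cases $P_1-P_1(0)$ is rational on $\Sigma$, is unramified at $0$, and has at most $a-1$ irrational critical values. Apply the induction hypothesis to these values and compose.
\end{proof}

\begin{lemma}\label{seed}
There is a good local system $\cF$ of rank one or two, with an invariant $\F$-valued form of the kind under consideration, which has monodromy $-1$ at $\infty$ and satisfies the following.
\begin{enumerate}
\item At a rational point $a_1$ the monodromy is an involution. Its moved space is a plane in case S and a line otherwise.
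\item In case O the monodromy at another rational point $a_2$ is an involution. Its moved space is a plane of nonsquare determinant if $q>3$, and a line not isometric to the first if $q=3$.
\item In case U, and in case L with $q>3$, we have $a_1=0$ and $\cF=\chi\otimes\psi(x)$, where $\chi$ has rank one and $\chi(-x)\cong\chi(x)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every cyclic group $C_N$ is a regular Galois group over $\Q(x)$. Let $\chi_N$ be a corresponding character. After a change of coordinate, its branch set is disjoint from its negative and from $\{0,\infty\}$. In the situation of (3) take $\chi(x)=\chi_N(x)\chi_N(-x)^{-1}$, with $N=q-1$ in case L and $N=q+1$ in case U. No nontrivial twist fixes a character of this order.

In the remaining cases we choose an absolutely irreducible group $H$ of degree two, together with a regular realization of $H$.

In case S, let $H\le SL_2(q)$ be the dicyclic group of order $2(q+1)$. It is a quotient of $C_{q+1}\rtimes C_4$, so it has a regular realization, because split embedding problems with abelian kernel have regular solutions \cite[IV.2]{MM}.

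In case O with $q>3$, let $H$ be the isometry group of a plane of nonsquare determinant, which is dihedral of order $2(q\pm1)$. In case L with $q=3$, let $H=\F_9^*\rtimes\mathrm{Gal}(\F_9/\F_3)\le GL_2(3)$. Both groups have the form $C_N\rtimes C_2$, and so are quotients of $C_N\wr C_2$. The characters $\chi_N(x)$ and $\chi_N(-x)$ realize this wreath product regularly over $\Q(x^2)$. The inertia group in $H$ at $x^2=0$ is generated by an involution outside $C_N$, which is a reflection.

In case O with $q=3$, let $H$ be the isometry group of $x^2+y^2$. It is dihedral of order $8$, and the two classes of reflections have nonisometric moved lines. Embed $H$ in $PGL_2(\Q)$. The cover $\PP^1\to\PP^1/H$ has three branch points. Their inertia groups are the rotation group and one reflection group from each class. These are not conjugate, so the three points are rational.

All these representations are asymmetric. For L with $q=3$ the representation is not self-dual, and in cases S and O the trace of a generating rotation generates $\F_q$. Finally, choose the coordinate so that the realization is unramified at $\infty$, and tensor with $\psi(x-a)$ for a rational unramified point $a$. The monodromy at $a$ and at $\infty$ becomes $-1$. The point $a$ serves as $a_1$ in case S, and as $a_2$ in case O with $q>3$.
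\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
\emph{Step 1: a fixed system with many rational singular points.}
Put $\cG_0=\MC(\cF)$. Let $r$ be its rank and $B_0$ its set of finite singular points. By (M2) its monodromy at each $a_i$ is unipotent, with the same drop as that of $\cF$. Its monodromy at $\infty$ is $-1$. To see this, take $t$ outside a large disc containing $B_0$. By (C) the exterior contributes nothing to $H(\cF\otimes\psi(x-t))$, and one circuit of $t$ multiplies $\psi(x-t)$ on the disc by $-1$.

Choose a set of $2r+21$ rational numbers for each $a_i$, the sets being disjoint. We call these numbers \emph{special}. Let $P$ be the monic polynomial with simple roots at the special points, and let $\varphi_0$ be the polynomial of smaller degree sending each of them to its $a_i$. For general $c\in\Q$, the polynomial $\varphi=\varphi_0+cP$ is unramified over $B_0$. In the situation of Lemma \ref{seed}(3) we take the special points to be $0,\pm1,\dots,\pm(r+10)$, so that $\varphi=cP$ is odd.

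Put $\cG=\varphi^*\cG_0$ and $B=\varphi^{-1}(B_0)$. A subcover of $\varphi$ which is \'etale over $\A^1\setminus B_0$ is \'etale over $\A^1$, hence trivial. So $\varphi$ is surjective on geometric fundamental groups, and $\cG$ is good. Put
\[
\Pi(y)=\prod_{b\in B}(y-b)\in\Q[y],\qquad d=\deg\Pi .
\]
None of these choices depends on $n$.

\smallskip
\emph{Step 2: quadratic twists.}
Let $J$ be a set of special points, and put $P_J=\prod_{b\in J}(y-b)$. For large even $s$, let $U_s$ be the variety of monic squarefree polynomials of degree $s$ prime to $\Pi$. The spaces
\[
V_h=H\bigl(\cG\otimes\psi(P_Jh)\bigr)(1)\qquad(h\in U_s)
\]
form a lisse sheaf on $U_s$. We have taken cohomology twice and made one Tate twist. Hence this sheaf has an invariant $\F$-valued form of the same kind as $\cF$.

Call the roots of $P_Jh$ \emph{twisting points}, together with $\infty$ if the monodromy of $\cG\otimes\psi(P_Jh)$ there is $-1$. Their number $\tau$ is congruent to $\deg\varphi$ modulo $2$. By \eqref{dim},
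\begin{equation}\label{dimV}
\dim V_h=\sum_{b\in B}\mu_b+r(\tau-2)-\sum_{b\in J}\mu_b ,
\end{equation}
where the $\mu_b$ are the drops of $\cG$. We record three facts about the monodromy on $U_s$.

(a) \emph{A half twist of two roots of $h$ is unipotent.} Enclose these roots and a third one in a disc avoiding $B$. The summand given by (C) is the tensor product of a fibre of $\cG$ with $H^1$ of a curve of genus one. The half twist acts on the latter as a transvection, and it acts trivially on the exterior summand.

(b) \emph{A circuit of one root around $\infty$ is unipotent up to sign.} The point $\infty$ is either nonsingular or has monodromy $-1$ like a root of $h$. So up to the sign acquired by $\psi$, the circuit is trivial or is the square of a half twist as in (a).

(c) Let $b\notin J$ be special, and enclose $b$ and one root of $h$ in a small disc. The boundary monodromy is minus a unipotent, so (C) gives a summand $M_b$ of dimension $\mu_b$. The exterior summand is the space obtained by moving that root to $b$, that is, by adding $b$ to $J$. The circuit $\sigma_b$ of the root around $b$ is trivial on the exterior summand. As a function of this root, $V_h$ is a middle convolution, so (M2) shows that $\sigma_b$ is $-1$ on $M_b$. Disjoint discs give mutually orthogonal summands $M_b$.

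The space $M_b$, with its form, depends only on $\cG_0$ near $\varphi(b)$. Apply the same decomposition to $\MC(\cG_0)\cong\cF$, whose form is unique up to a scalar. It follows that, up to one common scalar, $M_b$ is isometric to the moved space of $\cF$ at $\varphi(b)$.

Now let $n$ be large, and even in case S. By \eqref{dimV} we can choose $s$, and a set $J$ of between $2$ and $2r+1$ special points over $a_1$, so that $\dim V_h=n$. Here $s$ tends to infinity with $n$. In the situation of Lemma \ref{seed}(3) we take $J=-J$.

In case O with $n$ even we also need the right type. Replace two points of $J$ by one special point over $a_2$; if $q=3$, replace just one. Keep $\tau$ fixed. The dimension does not change. By (c), the old and the new space are orthogonal complements of $\bigoplus_{b\in J}M_b$, for the two choices of $J$, in the space belonging to $\tau$ twisting points outside $B$. The isometry class of that space is independent of the positions of the points. By Lemma \ref{seed}(2) the two determinants differ by a nonsquare. So both types occur, and in all cases we may take $V=V_h$.

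\smallskip
\emph{Step 3: determinant and spinor norm.}
Let
\[
\delta:\pi_1(U_s)\to I(V)/\Omega(V)Z
\]
be the resulting homomorphism. Its target is abelian of order prime to $\ell$. By (a), $\delta$ is unramified along the discriminant, so it extends to the variety of all monic $h$ of degree $s$ prime to $\Pi$. Division by $\Pi$ identifies this variety with $T\times\A^{s-d}$, where $T$ is the torus of units of $\Q[y]/(\Pi)$. Hence $\delta$ comes from $T$. For $\eta\in T(\Q)$, let $\delta_\eta$ be the corresponding homomorphism on $\mathrm{Gal}(\overline\Q/\Q)$.

We claim that $\delta_\eta=1$ for some $\eta$. Let $b\notin J$ be special. The geometric monodromy of $\delta$ along the coordinate $\eta(b)$ is $\delta(\sigma_b)$, of order at most two. So multiplying $\eta(b)$ by $c\in\Q^*$ multiplies $\delta_\eta$ by the character of $\sqrt c$ with values in $\langle\delta(\sigma_b)\rangle$.

In case S the target of $\delta$ is trivial. In case O it is an elementary abelian $2$-group, and by Lemma \ref{seed}(1),(2) it is generated by the $\delta(\sigma_b)$. The same holds in case L with $q=3$. The claim follows in these cases.

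There remains the situation of Lemma \ref{seed}(3). The substitution $(x,t)\mapsto(-x,-t)$ inverts $\chi$ and fixes $x(x-t)$. By duality, and since $\varphi$ is odd, the pullback of $\cG$ under $y\mapsto-y$ is $\cG^\vee(-1)$. Choose an even polynomial $h\in U_s(\Q)$. Since $P_J(-y)=\pm P_J(y)$, duality gives
\[
V_h^\vee\cong V_h\otimes\epsilon,\qquad\text{so}\qquad(\det V_h)^2=\epsilon^n,
\]
where $\epsilon$ is a character of order at most two. If $n$ is odd, the target of $\delta$ has odd order, so $\delta$ is trivial at $h$. If $n$ is even, $\det V_h$ has order at most two, and it can be cancelled because $\det\sigma_b=-1$. This proves the claim.

Fix such an $\eta$. A circuit of one root around $\infty$ maps to the class of the loop of scalars in $T(\mathbb C)$. By (b), $\delta$ is geometrically trivial on the orbit $\mathbb G_m\eta$. Since $\delta_\eta=1$, it is trivial on that orbit.

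\smallskip
\emph{Step 4: a pencil with rational branch points.}
Choose $y_0\in\Q\setminus B$ such that $\Pi$ is unramified over $w_0=\Pi(y_0)$. Choose a monic squarefree $h^*\in\Q[y]$ such that
\begin{itemize}
\item $2d<\deg h^*\le3d$ and $\deg h^*\equiv s\pmod d$;
\item $h^*\equiv\eta\pmod\Pi$;
\item $h^*$ vanishes at $y_0$ and at no other point of $\Pi^{-1}(w_0)$.
\end{itemize}
The last two conditions can be imposed modulo the squarefree polynomial $\Pi(\Pi-w_0)$, and adding a general constant multiple of this polynomial makes $h^*$ squarefree. By Lemma \ref{push}, the system
\[
\cH_1=\Pi_*\bigl(\cG\otimes\psi(P_Jh^*)\bigr)
\]
is good. It is lisse outside the set $\Sigma$ consisting of $0$, the critical values of $\Pi$, and the images of the roots of $h^*$. We have $|\Sigma|\le4d$.

Let $\beta$ be given by Lemma \ref{belyi}. Its degree is bounded, so
\[
\nu=(s-\deg h^*)/d-\deg\beta
\]
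is positive for large $n$. Choose $c_1,\dots,c_\nu\in\Q$ such that the $\beta(c_i)$ are distinct, lie outside $\beta(\Sigma)$, and are not critical values of $\beta$. By Lemma \ref{push} again,
\[
\cH=\beta_*\Bigl(\cH_1\otimes\psi\bigl(\textstyle\prod_i(w-c_i)\bigr)\Bigr)
\]
is good. All its singular points are rational. Now put
\[
h_t(y)=h^*(y)\,\bigl(\beta(\Pi(y))-t\bigr)\prod_{i=1}^{\nu}\bigl(\Pi(y)-c_i\bigr).
\]
For all but finitely many $t$ this lies in $U_s$. By the projection formula, $V_{h_t}$ is the fibre of $\MC(\cH)(1)$ at $t$. Modulo $\Pi$, the polynomial $h_t$ is a scalar multiple of $\eta$. By Step 3, the arithmetic monodromy group of $\MC(\cH)(1)$ lies in $\Omega(V)Z$. Dividing by $Z$, we obtain a Galois extension $E/\Q(t)$ with rational branch points and with group contained in $G$.

\smallskip
\emph{Step 5: the Galois group.}
Let $A\le I(V)$ be the geometric monodromy group of $\MC(\cH)$. It is absolutely irreducible and asymmetric, and it is generated by the local monodromies at the finite points. By (M2) there is a bounded $R$ such that these generators all have drop at most $R$, and at most $R$ of them belong to points other than the $\beta(c_i)$. Also by (M2), the generators $\gamma$ at the $\beta(c_i)$ are nontrivial and satisfy $(\gamma-1)^2=0$.

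We prove primitivity as in \cite[\S3]{Ha}. Suppose that $A$ permutes two or more blocks transitively. An element $\gamma\ne1$ with $(\gamma-1)^2=0$ has order $\ell\ge3$. It moves no block, since $\gamma^2v-2\gamma v+v\ne0$ for any $v\neq0$ in a moved block. Each of the other generators moves blocks of total dimension at most $2R$. Every block is moved by some generator, so $n\le2R^2$. This is false for large $n$.

Suppose that $V^\theta\cong V\otimes\kappa$. Every generator has the eigenvalue $1$ with multiplicity greater than $n/2$. So $\kappa=1$, and then $\theta=1$ by asymmetry.

Thus Lemma \ref{recog} applies. If its second conclusion held, a generator $\gamma$ at $\beta(c_1)$ would be a permutation of order $\ell$. Let $e_1$ be a basis vector of the permutation module moved by $\gamma$, and let $e_2$ be one outside its cycle. Then $(\gamma-1)^2(e_1-e_2)$ has between one and six nonzero coordinates. It is therefore nonzero in the deleted module, a contradiction. Hence $A\supseteq\Omega(V)$, and $E/\Q(t)$ is regular with group $G$.

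\smallskip
\emph{Step 6: the decomposition group at $0$.}
Let $B'$ be the set of special points outside $J$. Since $\beta'(0)\ne0$, each $b\in B'$ is a simple root of $h_t$ at $t=0$. It lifts to a root $y_b(t)\in\Q[[t]]$ of $h_t$, with $y_b(t)\neq b$. Replace the factor $y-y_b(t)$ of $h_t$ by $y-b-u_b$, where the $u_b$ are new variables. This gives a map to $U_s$ from
\[
X=\operatorname{Spec}\Q[[t,(u_b)_{b\in B'}]]\bigl[(t\textstyle\prod_bu_b)^{-1}\bigr].
\]
The point $h_t\in U_s(\Q((t)))$ factors through $X$, by $u_b=y_b(t)-b$.

By Abhyankar's lemma,
\[
\pi_1(X)=\widehat\Z(1)^{1+|B'|}\rtimes\mathrm{Gal}(\overline\Q/\Q),
\]
and each factor $\widehat\Z(1)$ is normal. The factor belonging to $u_b$ acts on $V$ through the involution $\sigma_b$ of (c). Hence the image of $\pi_1(X)$ commutes with every $\sigma_b$. It therefore preserves each $M_b$, and the fixed space of each $\sigma_b$.

The set $B'$ contains at least twenty points over each $a_i$. So the $M_b$ supply nineteen isometric lines (planes, in case S). In case O they also supply a plane of nonsquare determinant, which for $q=3$ is the sum of two nonisometric lines. Together with the common fixed space of the corresponding $\sigma_b$, these form a frame. The decomposition group of $E$ at $t=0$ stabilizes this frame.
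\end{proof}

\end{document}
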